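# Optimal estimation of equally weighted Gaussian mixtures with unknown variance

Claude

*Autonomous unpublished manuscript*

## Abstract

When the variance is known, equal mixing weights make a $k$-component Gaussian location mixture much easier to learn: the minimax rate for the means is $n^{-1/(2k)}$, compared with $n^{-1/(4k-2)}$ for arbitrary weights. When the common variance is unknown, the optimal rate under equal weights has been known only for two components.

This paper determines it for every $k$, with no separation condition. For $k\ge5$ the minimax rate is $n^{-1/(4k-8)}$ for the means and $n^{-1/(2k-4)}$ for the variance. Although the model has only $k+1$ parameters, exactly $2k-4$ moments are needed to identify all of its members. The same rates hold in any fixed dimension with an unknown common covariance. We also find the local minimax rate for the variance at every configuration of means; it is governed by the smallest cluster. The upper bounds follow from a moment comparison theorem, proved by an exponential transform and a reflection inequality. The lower bounds are built on the extrema of Chebyshev polynomials.

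## 1 Introduction

### 1.1 Equally weighted Gaussian mixtures

Suppose that $X_1,\dots,X_n$ are drawn independently from

$$P_{x,\Sigma}=\frac1k\sum_{i=1}^kN(x_i,\Sigma)=\nu_x*N(0,\Sigma),\qquad \nu_x=\frac1k\sum_{i=1}^k\delta_{x_i}. \tag{1}$$

The means $x_i\in\mathbb R^d$ and the covariance $\Sigma$ are unknown, and the means may coincide. For $d=1$ we write $\Sigma=\sigma^2$. This is the balanced mixture associated with $k$-means clustering. It also describes $k$ equally bright point sources seen through an unknown Gaussian blur. Since the labels carry no information, we measure the error in the means by

$$W(x,y)=\min_{\pi}\max_i\|x_i-y_{\pi(i)}\|,$$

where $\pi$ ranges over permutations. Up to a factor $k$, this equals every Wasserstein distance between $\nu_x$ and $\nu_y$.

The univariate minimax rates for the mixing distribution are known in three of the four basic settings.

| | Known variance | Unknown variance |
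|---|---|---|
| Unknown weights | $n^{-1/(4k-2)}$ [HK18, WY20] | $n^{-1/(4k)}$ [WY20] |
| Equal weights | $n^{-1/(2k)}$ [HMLM25] | this paper |

As noted in [HMLM25, Section 1.4], results on the effect of equal weights under an unknown covariance have been confined to two components.

### 1.2 Failure of parameter counting

With known variance, Newton's identities recover the $k$ means from $k$ moments. With one more parameter, $k+1$ moment equations generically have finitely many solutions [LAR21]. This suggests a rate near $n^{-1/(2k+2)}$. But finitely many solutions need not mean one.

**Example 1.** Let $k=4$ and $\tau=2-\sqrt2$. The mixtures

$$\tfrac12N(-2^{1/4},1+\tau)+\tfrac12N(2^{1/4},1+\tau)\quad\text{and}\quad\tfrac14N(-2,1)+\tfrac12N(0,1)+\tfrac14N(2,1)$$

both belong to the five-parameter model (1), and their first five moments agree. Indeed, after removing a factor $N(0,1)$, both are symmetric with second moment $2$ and fourth moment $8$.

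For large $k$ such coincidences extend to almost twice the number of parameters. The task is to find exactly where they stop.

### 1.3 Main results

Define the nondecreasing sequence

$$\alpha_1=2,\qquad\alpha_2=\alpha_3=4,\qquad\alpha_4=6,\qquad\alpha_k=2k-4\quad(k\ge5). \tag{2}$$

Fix $M>0$ and $0<\lambda_-<\lambda_+$, and let

$$\Theta=\{(x,\Sigma):\|x_i\|\le M,\ \lambda_-I\preceq\Sigma\preceq\lambda_+I\}.$$

**Theorem 1 (Optimal rates).** *For every $k\ge2$ and $d\ge1$,*

$$\inf_{\hat x}\sup_\Theta\mathbb E\,W(\hat x,x)\asymp n^{-1/(2\alpha_k)},\qquad \inf_{\hat\Sigma}\sup_\Theta\mathbb E\|\hat\Sigma-\Sigma\|\asymp n^{-1/\alpha_k},$$

*with constants depending only on $k,d,M,\lambda_\pm$. One moment estimator attains both rates.*

Thus for $k\ge5$, equal weights change the exponent only from $1/(4k)$ to $1/(4k-8)$. Most of their benefit is lost once the variance has to be estimated. The source of the exponent is the following exact statement.

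**Theorem 2 (Identifiability).** *Let $d=1$ and $k\ge1$. Two mixtures of the form (1) with the same first $\alpha_k$ moments are equal. There are two distinct such mixtures with the same first $\alpha_k-1$ moments.*

The worst case occurs when all the means are close together. Elsewhere the same estimator does better, without being told the configuration.

**Theorem 3 (Adaptive rates).** *Let $d=1$ and let $(x^0,\sigma_0^2)$ be interior to $\Theta$. Let $r_{\min}$ and $r_{\max}$ be the smallest and largest multiplicities of the values in $x^0$. For every sufficiently small fixed $\eta>0$, the minimax risks over $\{W(x,x^0)\le\eta,\ |\sigma^2-\sigma_0^2|\le\eta^2\}$ satisfy the following.*

1. *The risk for $\sigma^2$ is of order $n^{-1/\alpha_{r_{\min}}}$.*
2. *If $r_{\min}=1$, the risk for the means is of order $n^{-1/(2r_{\max})}$.*
3. *If $r_{\min}\ge2$, the risk for the means is at least of order $n^{-1/(2\alpha_{r_{\min}})}$ and at most of order $n^{-1/(2\alpha_{r_{\max}})}$.*

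*The constants may depend on $(x^0,\sigma_0^2)$ and $\eta$. The estimator of Theorem 1 attains all the upper bounds.*

A single isolated component therefore restores the parametric rate for the variance and the known-variance rate for the means. The bounds in part 3 agree when the multiplicities are equal. We do not close the gap between them in general.

### 1.4 Related work

**Minimax rates.** The rate for unknown weights and known variance is due to Heinrich and Kahn [HK18]. Wu and Yang [WY20] obtained it from moment comparison inequalities and settled the case of unknown weights and unknown variance. Their result gives the upper bound $n^{-1/(4k)}$ for (1), which Theorem 1 improves for every $k\ge3$. We follow their reduction of estimation to moment comparison and use their $\chi^2$ bound. Dependence on the dimension for unknown weights is studied in [DWYZ23, B26].

**Equal weights.** The closest work is that of Hundrieser, Manole, Litskevich and Munk [HMLM25], who found the global and local rates for known covariance. Their local rate is the one that reappears in part 2 of Theorem 3. For unknown variance, the rate $n^{-1/8}$ in the symmetric two-component model appears in [DHK+20]. Two components with unequal variances are treated in [MH20].

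**Moment identifiability.** Generic identifiability of homoscedastic mixtures is studied in [AAR21, LAR21]. Theorem 2 covers every member of the model, as a minimax bound requires. Counting the sign changes of a difference of densities, as in [KMV10], gives the bound $2k$ here and does not exploit the weights.

**Techniques.** The exponential transform below is classical. It underlies Chebyshev's construction of equal-weight quadrature [G76] and the Markov–Krein theory of moments [AK62]. Lemma 3 uses the standard variation-diminishing argument [K68]. The pairing of neighboring terms in Section 7.3 is modeled on the elementary proof that $\sum_i\prod_{j\ne i}(x_i-x_j)\ge0$ for three or five real numbers; see [LL78] for this inequality.

### 1.5 Notations

We write $m_r(\lambda)$ for the $r$th moment of a distribution $\lambda$, $Z$ for a standard normal variable, and $\bar\Phi(t)=\mathbb P(Z>t)$. Positive constants $c,C$ may change from line to line and never depend on $n$. A centered distribution is $\epsilon$-subgaussian if its moment generating function is at most $e^{\epsilon^2t^2/2}$.

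### 1.6 Organization

Section 2 collects preliminaries and Section 3 states the comparison theorems. Sections 4 and 5 derive the upper and lower bounds. Section 6 lists remaining questions. The proofs of the comparison theorems and the construction of the extremal mixtures are in Section 7.

## 2 Preliminaries

### 2.1 Newton's identities

For a distribution $\lambda$ on $\mathbb R$ with all moments finite, define $c_l(\lambda)$ by the formal identity

$$\sum_{l\ge0}c_l(\lambda)w^l=\exp\Big(-k\sum_{r\ge1}\frac{m_r(\lambda)}{r}w^r\Big). \tag{3}$$

Then $c_l$ is a polynomial in $m_1,\dots,m_l$, and $m_l$ is a polynomial in $c_1,\dots,c_l$. For $\lambda=\nu_y$ the series is $\prod_i(1-y_iw)$. Hence $k$ moments determine $\nu_y$, and

$$c_l(\nu_y)=0\qquad(l>k). \tag{4}$$

Ostrowski's theorem [O73, Appendix A] says that if two monic polynomials of degree $r$ have all their roots in the unit disc and coefficients within $\epsilon$, then the roots can be matched within $C_r\epsilon^{1/r}$. Consequently,

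$$W(x,y)^r\le C_r\max_{l\le r}|m_l(\nu_x)-m_l(\nu_y)|,\qquad x,y\in[-1,1]^r. \tag{5}$$

### 2.2 Removing the common variance

A *configuration of order $k$* is a triple $(x,y,\tau)$ with $x,y\in\mathbb R^k$ and $\tau\ge0$. Its *size* is $\max\{\|x\|_\infty,\|y\|_\infty,\sqrt\tau\}$. We associate with it

$$\mu=\nu_x*N(0,\tau),\qquad\Delta(f)=\int f\,d(\mu-\nu_y),\qquad\Delta_r=\Delta(t^r),\qquad\delta=\max_{r\le\alpha_k}|\Delta_r|.$$

Passing to $(sx,sy,s^2\tau)$ multiplies $\Delta_r$ by $s^r$. A bounded translation of $x$ and $y$ changes $\delta$ by at most a constant factor.

Two mixtures $P_{x,\sigma^2}$ and $P_{y,\varsigma^2}$ with $\sigma\ge\varsigma$ give the configuration $(x,y,\sigma^2-\varsigma^2)$. They are the convolutions of $\mu$ and $\nu_y$ with $N(0,\varsigma^2)$. This convolution acts on moments by a triangular matrix with unit diagonal, whose entries are polynomials in $\varsigma^2$. So for $\varsigma^2\le\lambda_+$,

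$$\delta\le C\max_{r\le\alpha_k}|m_r(P_{x,\sigma^2})-m_r(P_{y,\varsigma^2})|. \tag{6}$$

## 3 Moment comparison theorems

The first result controls the variance. It also shows that moments beyond order $\alpha_k$ separate two mixtures no better than the first $\alpha_k$ do.

**Proposition 1.** *For every configuration of order $k$ and size at most one:*

1. $\tau^{\alpha_k/2}\le C_k\delta$;
2. $|\Delta_r|\le C_{k,r}\,\delta$ *for every $r\ge1$.*

The second part allows clusters to be examined separately. Let $x^0\in\mathbb R^k$ take the distinct values $t_1,\dots,t_\ell$ with multiplicities $r_1,\dots,r_\ell$. Given $(x,y,\tau)$, keep the coordinates $i$ with $x_i^0=t_j$ and subtract $t_j$ from them. This defines the *$j$th cluster*, a configuration of order $r_j$ with the same $\tau$. Denote its discrepancies by $\Delta_r^{(j)}$ and $\delta^{(j)}=\max_{r\le\alpha_{r_j}}|\Delta_r^{(j)}|$.

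**Lemma 1 (Localization).** *For every $x^0$ there are $\eta_1\in(0,1]$ and $C$ such that $\max_j\delta^{(j)}\le C\delta$ whenever $\|x-x^0\|_\infty$, $\|y-x^0\|_\infty$ and $\sqrt\tau$ are at most $\eta_1$.*

Induction on the order then controls the means.

**Proposition 2.** *For every configuration of order $k$ and size at most one, $W(x,y)^{\alpha_k}\le C_k\delta$.*

By rescaling, both propositions hold for any bounded size, with constants depending on the bound. Together with (6) they give, for univariate mixtures with bounded parameters,

$$W(x,y)^{\alpha_k}+|\sigma^2-\varsigma^2|^{\alpha_k/2}\le C\max_{r\le\alpha_k}|m_r(P_{x,\sigma^2})-m_r(P_{y,\varsigma^2})|. \tag{7}$$

This proves the first assertion of Theorem 2.

**Remark 1.** The number $2k-4$ arises as follows. We attach to $\mu$ a function $\rho$ with $k$ lobes of alternating sign. If $\Delta_1=\dots=\Delta_L=0$, then $\rho$ is orthogonal to all polynomials of degree below $L-k$. Counting its $k-1$ sign changes gives only $L\le2k-1$. However, at each end of the line the outermost lobe dominates its neighbor. This removes two sign changes at each end and gives $L\le2k-5$.

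## 4 Estimator and statistical guarantees

For a multi-index $\beta$, let $\hat m_\beta=n^{-1}\sum_iX_i^\beta$. Choose a measurable minimizer

$$(\hat x,\hat\Sigma)\in\operatorname*{argmin}_{(y,\Gamma)\in\Theta}\ \max_{|\beta|\le\alpha_k}|\hat m_\beta-m_\beta(P_{y,\Gamma})|. \tag{8}$$

Let $D$ be the value of this objective at the true parameter. The moments of the model are bounded on $\Theta$, so $\mathbb ED\le Cn^{-1/2}$. The fitted and true moments up to order $\alpha_k$ differ by at most $2D$.

### 4.1 Worst-case rates

*Proof of the upper bounds in Theorem 1.* Project both mixtures on a unit vector $e$. Their projected moments differ by at most $CD$, so (7) gives

$$W\big((e^\top\hat x_i)_i,(e^\top x_i)_i\big)\le CD^{1/\alpha_k},\qquad|e^\top(\hat\Sigma-\Sigma)e|\le CD^{2/\alpha_k}.$$

Taking the supremum over $e$ bounds the operator norm of $\hat\Sigma-\Sigma$.

For the means we use the usual slicing argument (cf. [DWYZ23]). By a union bound for a uniformly random direction, there is an $e$ with $|e^\top(\hat x_i-x_j)|\ge c_{k,d}\|\hat x_i-x_j\|$ for all $k^2$ pairs. The optimal matching of these projections shows that $W(\hat x,x)\le CD^{1/\alpha_k}$. Take expectations and apply Jensen's inequality. ∎

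### 4.2 Adaptive rates

*Proof of the upper bounds in Theorem 3.* Take $\eta\le\eta_1/2$, with $\eta_1$ from Lemma 1. By (7), there is $c\in(0,1)$ such that on the event $D\le c$ the configuration formed by the true and fitted mixtures satisfies the hypothesis of Lemma 1, after relabeling. Hence $\delta^{(j)}\le CD$ for every $j$.

Apply Proposition 1 to a smallest cluster and Proposition 2 to every cluster. This gives

$$\tau=|\hat\sigma^2-\sigma^2|\le CD^{2/\alpha_{r_{\min}}},\qquad W(\hat x,x)\le CD^{1/\alpha_{r_{\max}}}.$$

If $r_{\min}=1$, then $\tau\le CD$. Removing $N(0,\tau)$ then changes each relevant moment by at most $CD$. So in the $j$th cluster the first $r_j$ moments of the two atomic measures differ by at most $CD$, and (5) gives $W(\hat x,x)\le CD^{1/r_{\max}}$.

On the event $D>c$ the same inequalities hold with a larger constant, because $\Theta$ is bounded. Jensen's inequality finishes the proof. ∎

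## 5 Lower bounds

The following proposition supplies the extremal pairs. Convolving them with $N(0,1)$ proves the second assertion of Theorem 2.

**Proposition 3.** *For every $k\ge1$ there are $x^*,y^*\in\mathbb R^k$, each with sum zero, such that $\nu_{x^*}*N(0,1)$ and $\nu_{y^*}$ have the same first $\alpha_k-1$ moments. For $k\ge2$, $W(x^*,y^*)>0$.*

We also need the moment matching bound of [WY20]. If $\lambda,\lambda'$ are centered and $\epsilon$-subgaussian with $\epsilon\le1/2$, and their first $L\ge1$ moments agree, then

$$\chi^2\big(\lambda*N(0,1)\,\|\,\lambda'*N(0,1)\big)\le C\epsilon^{2L+2}. \tag{9}$$

Bounded centered distributions are subgaussian. After rescaling, (9) therefore gives, for fixed $\sigma>0$ and small $\epsilon$,

$$\chi^2\big(P_{\epsilon x^*,\sigma^2+\epsilon^2}\,\|\,P_{\epsilon y^*,\sigma^2}\big)\le C\epsilon^{2\alpha_k}. \tag{10}$$

By Le Cam's two-point method [T09, Chapter 2], if two members of a model have $\chi^2$-divergence at most $1/n$, the minimax risk is at least a constant times the distance between their parameters.

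*Proof of the lower bounds in Theorem 1.* Use (10) with $\sigma^2=\lambda_-$ and $\epsilon=cn^{-1/(2\alpha_k)}$. The means differ by $\epsilon W(x^*,y^*)$ and the variances by $\epsilon^2$. For $d>1$, append independent $N(0,\lambda_-)$ coordinates to both distributions. ∎

*Proof of the lower bounds in Theorem 3.* At each $t_j$, place a translate of the pair in (10) of order $r_j$, with the same $\epsilon$ and with $\sigma=\sigma_0$. Mix these pairs with weights $r_j/k$. Both resulting distributions belong to the model.

By joint convexity, their $\chi^2$-divergence is at most $C\epsilon^{2\alpha_{r_{\min}}}$. Their variances differ by $\epsilon^2$. If $r_{\min}\ge2$ and $\epsilon$ is small, their means differ by at least $c\epsilon$. Taking $\epsilon=cn^{-1/(2\alpha_{r_{\min}})}$ proves parts 1 and 3.

For part 2, keep the variance fixed and alter only a largest cluster, of order $r$ and located at $t_j$. If $r=1$, shift it by $cn^{-1/2}$. If $r\ge2$, let $T_r$ be the Chebyshev polynomial, and use the roots of $T_r=1/2$ and of $T_r=-1/2$, scaled by $\epsilon$ and translated by $t_j$. These two sets of roots are real, distinct from each other and centered. By Newton's identities their first $r-1$ moments agree. Now (9) bounds the divergence by $C\epsilon^{2r}$, and we take $\epsilon=cn^{-1/(2r)}$. ∎

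## 6 Extensions and discussions

### 6.1 Isotropic covariance

For $d\ge2$, the lower bound in Theorem 1 perturbs the covariance in a single direction. It does not apply if $\Sigma$ is known to be a multiple of the identity. The upper bound remains valid for that submodel, but we have not determined its optimal rate.

### 6.2 Clusters of different orders

A change of variance must be absorbed by all clusters at once, which is why the smallest one governs the rate for $\sigma^2$. The effect of a partly known variance on the means of a larger cluster is more delicate. The exact exponent in part 3 of Theorem 3 remains open when $\alpha_{r_{\min}}<\alpha_{r_{\max}}$.

### 6.3 Computation and dependence on the order

For fixed $k$ and $d$, the estimator (8) needs one pass over the data and a semialgebraic optimization whose size does not depend on $n$. This optimization is not convex. The constant in Proposition 2 comes from compactness, so our results do not cover $k$ growing with $n$.

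## 7 Proofs

### 7.1 The exponential transform

In Sections 7.1 and 7.2, fix a configuration of order $k$ and size at most one, with $\tau>0$. Define

$$S(t)=k\mu(t,\infty)=\sum_{i=1}^k\bar\Phi\Big(\frac{t-x_i}{\sqrt\tau}\Big),\qquad h=-S',$$

$$A(t)=\exp\Big(\int\log|t-v|\,h(v)\,dv\Big),\qquad\rho(t)=A(t)\sin\big(\pi S(t)\big).$$

The function $S$ decreases strictly from $k$ to $0$. Write $q_u=S^{-1}(u)$ for $0<u<k$, and set $q_0=+\infty$ and $q_k=-\infty$. On the interval $I_j=(q_j,q_{j-1})$, the function $\rho$ has sign $(-1)^{j-1}$.

Since the size is at most one, there is $R=R_k\ge2$ such that

$$|q_u|\le R\qquad\text{for }\tfrac12\le u\le k-\tfrac12. \tag{11}$$

We record two further bounds. The variable $|t-\sqrt\tau Z|$ stochastically dominates $|\sqrt\tau Z|$, which gives the lower bound on $A$ below. Jensen's inequality gives the upper bound. Thus

$$(c\sqrt\tau)^k\le A(t)\le(|t|+2)^k,\qquad 0<h(t)\le\frac{k}{\sqrt{2\pi\tau}}. \tag{12}$$

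Because $k$ is an integer, $|\sin\pi S|\le\pi\min\{S,k-S\}$. Hence $\rho$ has Gaussian tails, and for each $N$,

$$\int_{|t|>R}(1+|t|)^N|\rho(t)|\,dt\le C_{k,N}\,e^{-1/(4\tau)}. \tag{13}$$

**Lemma 2.** *For every integer $j\ge0$,*

$$\int t^j\rho(t)\,dt=-\pi c_{k+1+j}(\mu).$$

*Proof.* First let $\lambda$ be a distribution on $[-T,T]$ with bounded density. In the upper half-plane put

$$\Psi(z)=\exp\Big(k\int\log(z-v)\,\lambda(dv)\Big).$$

This function extends continuously to the real line. Its boundary value has modulus $\exp(k\int\log|t-v|\,\lambda(dv))$ and argument $\pi k\lambda(t,\infty)$, so it is real for $|t|>T$. By Schwarz reflection, $\Psi$ extends analytically to $\mathbb C\setminus[-T,T]$. Near infinity, (3) gives $\Psi(z)=\sum_lc_l(\lambda)z^{k-l}$.

Integrate $z^j\Psi(z)$ around a large circle and collapse the contour onto the interval. The result is

$$2\pi i\,c_{k+1+j}(\lambda)=-2i\int t^j\,\operatorname{Im}\Psi(t+i0)\,dt.$$

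Now take $\lambda$ to be $\mu$ conditioned on $[-T,T]$, and let $T\to\infty$. The moments converge, and $\operatorname{Im}\Psi(t+i0)\to\rho(t)$ pointwise. For large $T$, the estimates leading to (13) bound $|\operatorname{Im}\Psi(t+i0)|$ by

$$C(|t|+2)^k\min\{\mu(t,\infty),\mu(-\infty,t)\}.$$

Dominated convergence completes the proof. ∎

### 7.2 A reflection inequality

The next lemma compares corresponding points of the two outermost intervals.

**Lemma 3.** *Let $k\ge3$ and $0<u<1$, and put $a=q_u$ and $b=q_{2-u}$. Then*

$$h(a)\le h(b),\qquad A(a)\ge A(b)\Big(1+\frac{a-b}{2R}\Big)^{1/2}.$$

*Proof.* Order the means so that $x_1\ge\dots\ge x_k$. Put $\xi=(a+b)/2$ and $v_0=(a-b)/2>0$, and consider the even function

$$g(v)=S(\xi+v)+S(\xi-v)-2.$$

By the choice of $a$ and $b$, we have $g(v_0)=0$.

*Step 1: $\xi>(x_1+x_2)/2$.* Suppose not. Then $(a-x_1)+(b-x_2)\le0$ and $(a-x_2)+(b-x_1)\le0$. Since $\bar\Phi(s)+\bar\Phi(s')\ge1$ whenever $s+s'\le0$, the first two means contribute at least $2$ to $S(a)+S(b)$. The third contributes a positive amount. This contradicts $S(a)+S(b)=2$.

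*Step 2: on $[0,\infty)$, $g\le0$ before $v_0$ and $g\ge0$ after it.* Let $K(t)=\#\{i:x_i>t\}$ and

$$g_0(s)=K(\xi+s)+K(\xi-s)-2,$$

so that $g(v)=\mathbb E\,g_0(v+\sqrt\tau Z)$. Put $s_0=\xi-x_2$, which is positive by Step 1.

For $0<s<s_0$, both $\xi\pm s$ exceed $x_2$, so $g_0(s)\le0$. For $s>s_0$, we have $K(\xi-s)\ge2$, so $g_0(s)\ge0$. As $g_0$ is even,

$$\frac{e^{v^2/(2\tau)}g(v)}{\cosh(vs_0/\tau)}=\sqrt{\frac2{\pi\tau}}\int_0^\infty g_0(s)\,e^{-s^2/(2\tau)}\,\frac{\cosh(vs/\tau)}{\cosh(vs_0/\tau)}\,ds.$$

For $v\ge0$, the last ratio increases in $v$ if $s>s_0$ and decreases if $s<s_0$. The right side is therefore nondecreasing in $v$. It vanishes at $v_0$, which proves the claim. In particular,

$$0\le g'(v_0)=h(b)-h(a).$$

*Step 3: comparison of $A(a)$ and $A(b)$.* Let $L(v)=\log|(v-v_0)/(v+v_0)|$, an odd function. Then

$$\log\frac{A(a)}{A(b)}=\int_{\mathbb R}L(v)h(\xi+v)\,dv=-\int_0^\infty L(v)g'(v)\,dv=\int_0^\infty\frac{2v_0\,g(v)}{v^2-v_0^2}\,dv.$$

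The boundary terms in the integration by parts vanish. Indeed, $L(0)=L(\infty)=0$, and $g$ is smooth and bounded with $g(v_0)=0$.

By Step 2 the last integrand is nonnegative. If $v\ge v_0+2R$, then $\xi-v\le b-2R\le-R$ by (11), and hence $g(v)\ge k-\frac52\ge\frac12$. Integrating over this range alone gives

$$\log\frac{A(a)}{A(b)}\ge\frac12\log\Big(1+\frac{v_0}R\Big).\qquad∎$$

### 7.3 Proofs of the moment comparison theorems

*Proof of Proposition 1.* Write $\alpha=\alpha_k$. All moments of any fixed order are bounded, so Section 2.1 gives

$$|c_l(\mu)-c_l(\nu_y)|\le C\delta\qquad(l\le\alpha). \tag{14}$$

If $\tau=0$, then $c_l(\mu)=c_l(\nu_y)=0$ for all $l>k$, and both assertions follow. Assume now that $\tau>0$.

*The test polynomial.* Let $p(t)=\prod_{j\in J}(t-q_j)$, where

$$J=\begin{cases}\varnothing,&k=1,3,5,\\ \{1\},&k=2,\\ \{3\},&k=4,\\ \{3,\dots,k-3\},&k\ge6.\end{cases}$$

In each case $\deg p=\alpha-k-1$, and the coefficients of $p$ are bounded by (11). Lemma 2, (4) and (14) give

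$$\Big|\int t^j\rho\Big|\le C\delta\quad(0\le j\le\deg p),\qquad\text{and hence}\qquad\int p\rho\le C\delta. \tag{15}$$

Call $I_1$ and $I_2$ *paired* if $k\ge3$. Call $I_{k-1}$ and $I_k$ paired as well if $k\ge5$. Call the other intervals *free*; there is always at least one. From the signs of $\rho$ and the zeros of $p$, the product $p\rho$ is positive on each free interval and on the outer interval of each pair. It is negative on the inner interval of each pair.

*Each pair contributes a nonnegative amount.* Consider the right pair, and set $w=pA/h$. Substituting $u=S(t)$ on $I_1$ and $u=2-S(t)$ on $I_2$ gives, for any polynomial $f$,

$$\int_{q_2}^\infty fp\rho=\int_0^1\sin(\pi u)\,\big[f(a)w(a)-f(b)w(b)\big]\,du,\qquad a=q_u,\ b=q_{2-u}. \tag{16}$$

All zeros of $p$ lie to the left of $q_2$, so $p(a)\ge p(b)>0$. Lemma 3 then gives $w(a)\ge w(b)(1+(a-b)/(2R))^{1/2}$, and therefore

$$w(a)-w(b)\ge c\,w(a)\min\{a-b,1\}. \tag{17}$$

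In particular (16) is nonnegative for $f=1$. The left pair is handled by reflecting the line, since there too $|p|$ is nondecreasing in the outward direction.

*Proof of part 1.* Take a free interval $I_j$, and restrict to the points where $j-\frac56\le S\le j-\frac16$. By the bound on $h$ in (12), these points form an interval of length at least $c\sqrt\tau$, at distance at least $c\sqrt\tau$ from every zero of $p$. On this interval $|\sin\pi S|\ge\frac12$ and $A\ge(c\sqrt\tau)^k$. All other contributions to $\int p\rho$ are nonnegative once paired. Hence

$$\int p\rho\ge c\,(\sqrt\tau)^{1+\deg p+k}=c\,\tau^{\alpha/2}. \tag{18}$$

Together with (15), this proves part 1.

*Proof of part 2.* We first show that

$$\Big|\int fp\rho\Big|\le C_f\int p\rho \tag{19}$$

for every polynomial $f$, where $C_f$ depends only on $k$, on $N=\deg f$, and on a bound for the coefficients of $f$.

On the free intervals intersected with $[-R,R]$, this is immediate, because $f$ is bounded there and $p\rho\ge0$.

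For the right pair, $|b|\le R$, so $|f(a)-f(b)|\le C_f(1+|a|)^N\min\{a-b,1\}$. By (17),

$$\begin{aligned}|f(a)w(a)-f(b)w(b)|&\le|f(a)-f(b)|\,w(a)+|f(b)|\,\big(w(a)-w(b)\big)\\&\le C_f(1+|a|)^N\big(w(a)-w(b)\big).\end{aligned}$$

The part of (16) with $a\le R$ is thus at most $C_f\int_{q_2}^\infty p\rho$ in absolute value. The part with $a>R$ is at most $C_f\int_R^\infty(1+t)^N|p\rho|$. The left pair is the same after reflection.

Only integrals over $|t|>R$ remain. By (13) and (18), they are at most

$$C_fe^{-1/(4\tau)}\le C_f\tau^{\alpha/2}\le C_f\int p\rho.$$

This proves (19).

For any $j$, divide $t^j=fp+g$ with $\deg g<\deg p$. Since $p$ is monic with bounded coefficients, the coefficients of $f$ and $g$ are bounded in terms of $j$ and $k$. Now (15) and (19) give $|\int t^j\rho|\le C_{k,j}\delta$. By Lemma 2 and (4), inequality (14) therefore holds for every $l$, with a constant depending on $k$ and $l$. Since $m_r$ is a polynomial in $c_1,\dots,c_r$, part 2 follows. ∎

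*Proof of Lemma 1.* Each cluster has size at most $\eta_1$. Rescale the $j$th cluster by $1/\eta_1$ and apply part 2 of Proposition 1. For $l>\alpha_{r_j}$ this gives

$$|\Delta_l^{(j)}|\le C_l\,\eta_1^{\,l-\alpha_{r_j}}\delta^{(j)}\le C_l\,\eta_1\delta^{(j)}. \tag{20}$$

Fix $j$ and $1\le r\le\alpha_{r_j}$. By Hermite interpolation, choose a polynomial $f$, depending only on $x^0$, $j$ and $r$, with two properties:

- $f(t)-(t-t_j)^r$ vanishes to order at least $\alpha_k+1$ at $t_j$;
- $f$ vanishes to order at least $\alpha_k+1$ at every other $t_i$.

Expanding $f$ about the center of each cluster gives a finite sum

$$\Delta(f)=\frac{r_j}k\Delta_r^{(j)}+\sum_{i=1}^\ell\sum_{l>\alpha_k}\frac{r_i}k\,\frac{f^{(l)}(t_i)}{l!}\,\Delta_l^{(i)}.$$

Part 2 of Proposition 1, applied to the whole configuration, gives $|\Delta(f)|\le C\delta$. Using (20) and maximizing over $j$ and $r$, we obtain

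$$\max_j\delta^{(j)}\le C\delta+C\eta_1\max_j\delta^{(j)},$$

with $C$ independent of $\eta_1\le1$. Choose $\eta_1\le1/(2C)$. ∎

*Proof of Proposition 2.* We use induction on $k$. For $k=1$, $W=|\Delta_1|\le\min\{\delta,2\}$, so $W^2\le2\delta$.

Let $k\ge2$. Translate so that $\sum_ix_i=0$; the size $s$ is then at most $2$. We may assume $s>0$. Rescaling to size one divides $W^{\alpha_k}$ by $s^{\alpha_k}$ and multiplies $\delta$ by at most $Cs^{-\alpha_k}$. It therefore suffices to prove the inequality on the compact set of configurations with size one and $\sum_ix_i=0$.

Suppose it fails on this set. Then there is a convergent sequence of configurations with $W>0$ and $\delta/W^{\alpha_k}\to0$. In particular $\delta\to0$. Part 1 of Proposition 1 gives $\tau\to0$. Since $\alpha_k\ge k$, Newton's identities show that the limits of $\nu_x$ and $\nu_y$ coincide. After relabeling, $x$ and $y$ converge to the same vector $x^0$.

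This vector has sum zero and $\|x^0\|_\infty=1$, so it takes at least two distinct values. Every cluster therefore has order $r_j<k$. Far enough along the sequence, Lemma 1 and the induction hypothesis give

$$W(x,y)\le C\max_j\big(\delta^{(j)}\big)^{1/\alpha_{r_j}}\le C\delta^{1/\alpha_k},$$

where we used $\alpha_{r_j}\le\alpha_k$ and $\delta\le1$. This is a contradiction. ∎

### 7.4 Construction of the extremal mixtures

*Proof of Proposition 3.* It suffices to find a configuration with $\tau>0$ and $\Delta_1=\dots=\Delta_{\alpha_k-1}=0$. We can then center it and rescale to $\tau=1$. For $k\ge2$ the second moments of $\nu_x$ and $\nu_y$ differ by $\tau$, so $W(x,y)>0$.

For $k\le3$, take $x=0$ and $\tau=1$, with $y$ equal to $0$, $(-1,1)$ and $(-\sqrt{3/2},0,\sqrt{3/2})$ respectively. Example 1 handles $k=4$.

Let $k\ge5$ and $N=k-3$. Put

$$\zeta_j=\cos(j\pi/N)\quad(0\le j\le N),\qquad\omega(t)=\prod_{j=0}^N(t-\zeta_j),\qquad\beta_j=\frac{\omega''(\zeta_j)}{\omega'(\zeta_j)}.$$

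We have $\omega(\cos\theta)=-2^{1-N}\sin\theta\sin N\theta$. So $|\omega'(\zeta_j)|$ equals $2^{1-N}N$ at the interior nodes and twice that at the two end nodes.

If $\deg g\le2N$, the residues of $g/\omega^2$ sum to zero. The residue at $\zeta_j$ is $[g'(\zeta_j)-\beta_jg(\zeta_j)]/\omega'(\zeta_j)^2$. Therefore

$$\sum_{j=1}^{N-1}\big[g'(\zeta_j)-\beta_jg(\zeta_j)\big]+\frac14\sum_{e\in\{0,N\}}\big[g'(\zeta_e)-\beta_eg(\zeta_e)\big]=0. \tag{21}$$

Introduce parameters $s_1,\dots,s_{N-1}$, $u_0,\dots,u_N$ and $z_0,z_N>0$, and define two vectors of length $N+3=k$:

- $x$ consists of $s_1,\dots,s_{N-1}$ and two copies of each of $\zeta_0,\zeta_N$;
- $y$ consists of $s_j+\tau u_j$ for $1\le j<N$, and $\zeta_e+\tau u_e\pm\sqrt{\tau z_e}$ for $e\in\{0,N\}$.

For a polynomial $f$, the quantity $F(f)=k\Delta(f)/\tau$ is a polynomial in $(\tau,s,u,z)$. Its value at $\tau=0$ is

$$F(f)=\sum_{j=1}^{N-1}\Big[\tfrac12f''(s_j)-u_jf'(s_j)\Big]+\sum_{e\in\{0,N\}}\Big[(1-z_e)f''(\zeta_e)-2u_ef'(\zeta_e)\Big]. \tag{22}$$

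Consider the base point

$$s_j=\zeta_j,\qquad u_j=\beta_j/2\quad(1\le j<N),\qquad u_e=\beta_e/16,\qquad z_e=7/8\quad(e\in\{0,N\}).$$

At this point (22) is half the left side of (21) with $g=f'$. It therefore vanishes whenever $\deg f\le2N+1$.

We claim that the Jacobian of $(F(t),\dots,F(t^{2N+1}))$ with respect to $(s,u,z)$ is surjective at the base point. If not, there is a nonconstant $f$ of degree at most $2N+1$ for which all partial derivatives of (22) vanish. With $g=f'\ne0$, the derivatives in $u$, $z$ and $s$ give, respectively,

$$g(\zeta_j)=0\ \ (0\le j\le N),\qquad g'(\pm1)=0,\qquad g''(\zeta_j)=\beta_jg'(\zeta_j)\ \ (1\le j<N).$$

The first condition says that $g=\omega\varphi$ with $\deg\varphi\le N-1$. The second says that $\varphi(\pm1)=0$. At a node we have $g''-\beta_jg'=2\omega'\varphi'$, so the third says that $\varphi'$ has $N-1$ distinct zeros. As $\deg\varphi'\le N-2$, the polynomial $\varphi$ is constant, and hence zero. This contradiction proves the claim.

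By the implicit function theorem, for every sufficiently small $\tau>0$ there are parameters near the base point with $F(t^r)=0$ for $1\le r\le2N+1$. The numbers $z_e$ remain positive, so $y$ is real. Since $2N+1=2k-5=\alpha_k-1$, the proof is complete. ∎
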